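\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The wetting transition in a two-component Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a segregated two-component Bose-Einstein condensate next to a hard wall. In 2004, Indekeu and Van Schaeybroeck predicted its wetting phase diagram from a linear stability computation and numerical evidence. We prove their prediction by classifying the positive solutions of the underlying system of two ODEs. At coexistence of the two phases, wetting is a first order transition on an explicit curve, along which films of every thickness have the same energy. Off coexistence, the film is unique and appears continuously on the same curve. We also locate the wetting transition of a symmetric three-component condensate. None of the results needs a small parameter.
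\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
When a segregated mixture of two condensates meets a wall, the phase which fills the bulk may touch the wall, or a layer of the other phase may slip in between. The second alternative is called wetting. In Gross-Pitaevskii theory, with the wall at $x=0$, the question is decided by minimizing the energy per unit area
\begin{equation}\label{E}
\begin{gathered}
E(u,v)=\int_0^\infty\Big\{\frac{(u')^2}{2}+\frac{\xi^2(v')^2}{2}+W(u,v)\Big\}dx,\\
W=\frac{(1-u^2-v^2)^2}{4}+\frac{\Lambda-1}{2}u^2v^2+\frac{\eta}{4}v^4,
\end{gathered}
\end{equation}
among nonnegative $H^1_{loc}$ functions such that
\begin{equation}\label{BC}
u(0)=v(0)=0,\qquad (u,v)\to(1,0)\ \text{ as } x\to+\infty .
\end{equation}
Here $\xi$ is the ratio of the healing lengths, $\Lambda>1$ is the intercomponent coupling, and $1+\eta\geq1$ is the ratio of the pressures of the pure phases. The two phases coexist when $\eta=0$. Unless otherwise stated we take $0<\xi<1$, which means that the wall prefers the second phase. The Euler-Lagrange system is
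\begin{equation}\label{GP}
\left\{\begin{array}{rcl}
u''&=&u\,(u^2+\Lambda v^2-1),\\[2pt]
\xi^2v''&=&v\,\big((1+\eta)v^2+\Lambda u^2-1\big).
\end{array}\right.
\end{equation}
It always has the solution $(\tanh(x/\sqrt2),0)$, which we call the \emph{dry state}. A solution of \eqref{BC}--\eqref{GP} with $u,v>0$ on $(0,\infty)$ will be called a \emph{film}, and $\int_0^\infty v^2$ its \emph{thickness}.

Let $\gamma$ be the infimum of $E$ under \eqref{BC}. The dry state has energy $\gamma_1$, and for $\eta=0$ the pure second phase against the wall has energy $\gamma_2$, where
\[
\gamma_1=\frac{\sqrt2}{3},\qquad \gamma_2=\frac{\sqrt2}{3}\,\xi .
\]
For $\eta=0$, the interface tension $\sigma=\sigma(\Lambda,\xi)$ is the infimum of the same energy on $\mathbb R$ among pairs going from $(0,1)$ to $(1,0)$. An infinitely thick layer thus costs $\gamma_2+\sigma$. Wetting is said to be complete if $\gamma=\gamma_2+\sigma$.

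Indekeu and Van Schaeybroeck \cite{IVS} computed that the dry state becomes linearly unstable when $\Lambda$ drops below
\begin{equation}\label{Lw}
\Lambda_w=1+\frac29\Big(\frac1\xi-\xi\Big)^2 .
\end{equation}
With the help of numerical integration, they reached three further conclusions.
\begin{itemize}
\item[(a)] For $\eta=0$, complete wetting sets in exactly at $\Lambda_w$, by a first order transition.
\item[(b)] At this transition, films of all thicknesses have the same energy.
\item[(c)] For $\eta>0$, the transition to a film, called prewetting, also takes place at $\Lambda_w$, but is continuous.
\end{itemize}
This is an unusual picture. A first order transition normally takes place before linear stability is lost, and it normally comes with first order prewetting. Note also that (a) and (b) contain an exact value of $\sigma$, which is not known in closed form for general $\Lambda$ and $\xi$.

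The picture was developed in \cite{VSI,VSNI}, by means of numerics, expansions and interface potentials. Its analogue for three components is the subject of \cite{ITB,BI,VT}. To our knowledge, (a), (b) and (c) have not been proved. The rigorous literature deals mainly with the interface on the whole line: see \cite{ABCP} for existence and stability, \cite{FSS} for monotonicity and uniqueness when $\xi=1$, and \cite{AS1,GM,S} for the limits $\Lambda\to\infty$ and $\Lambda\to1$. Our purpose is to prove (a), (b) and (c) for all values of the parameters.

\subsection{Main results}
We begin at coexistence.

\begin{thm}\label{T1}
Let $\eta=0$. A film exists if and only if $\Lambda=\Lambda_w$. In that case there is exactly one film of each thickness in $(0,\infty)$. The films are given by $(u,\xi v)=(r\cos\phi,r\sin\phi)$, where
\begin{equation}\label{red}
r'=\frac{1-u^2-v^2}{\sqrt2},\qquad \phi'=-\frac{\sqrt{\Lambda_w-1}}{\xi}\,r\sin\phi\cos\phi ,
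\end{equation}
with $r(0)=0$ and $\phi(0)\in(0,\frac\pi2)$. Moreover:
\begin{itemize}
\item[(i)] If $\Lambda>\Lambda_w$, then $\gamma=\gamma_1<\gamma_2+\sigma$, and the dry state is the only minimizer.
\item[(ii)] If $\Lambda=\Lambda_w$, then $\gamma=\gamma_1=\gamma_2+\sigma$, and the minimizers are the dry state and all the films. In particular,
\[
\sigma(\Lambda_w,\xi)=\frac{\sqrt2}{3}(1-\xi).
\]
\item[(iii)] If $\Lambda<\Lambda_w$, there is no minimizer, and
\[
\gamma=\gamma_2+\sigma\leq\gamma_1-C(\Lambda_w-\Lambda)
\]
for some $C=C(\xi)>0$.
\end{itemize}
\end{thm}

Thus $\gamma$ has a corner at $\Lambda_w$, that is, the transition is of first order. Off coexistence the degeneracy disappears.

\begin{thm}\label{T2}
Let $\eta>0$. There is no film if $\Lambda\geq\Lambda_w$, and exactly one if $\Lambda<\Lambda_w$. The minimizer of $E$ is unique: it is the dry state in the first case and the film in the second.

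The minimizer, in the locally uniform topology, and the quantity $\int_0^\infty v^2$ depend continuously on $(\Lambda,\eta)\in(1,\infty)\times(0,\infty)$. For fixed $\Lambda<\Lambda_w$, the thickness tends to infinity as $\eta\to0^+$.
\end{thm}

Besides proving (c), this rules out any further jump from thin to thick films, as well as any metastable film.

\begin{rem}
Complex valued wave functions on a half-space give the same minimal energy per unit area, as one sees by taking moduli and slicing. If $\xi\geq1$, the dry state is a minimizer for all $\Lambda>1$, because $E$ increases with $\xi$ and $\Lambda_w\to1$ as $\xi\to1^-$.
\end{rem}

In the three-component setting of \cite{ITB,BI}, the wall is replaced by the interface between two other condensates $u_1,u_2$. We take the limit in which these repel each other infinitely strongly, so that $u_1u_2=0$. We assume that both have healing length $1$ and coupling $\Lambda$ with $v$, and that $\eta=0$.

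In terms of $u=u_1-u_2$, the energy is then \eqref{E} taken on $\mathbb R$, with $(u,v)\to(\pm1,0)$ as $x\to\pm\infty$. Cutting at a zero of $u$ and reflecting, we see that its infimum is $2\tilde\gamma$, where $\tilde\gamma$ is defined like $\gamma$ but with $v(0)$ left free. The corresponding boundary conditions are
\begin{equation}\label{BN}
u(0)=v'(0)=0,\qquad (u,v)\to(1,0)\ \text{ as }x\to+\infty .
\end{equation}

\begin{thm}\label{T3}
Let $\eta=0$, let $\xi>0$ be arbitrary, and set $\Lambda_s=1+2\xi^{-2}$. Problem \eqref{GP}, \eqref{BN} has a positive solution if and only if $\Lambda=\Lambda_s$. In that case there is exactly one for each $v(0)\in(0,1)$, and each has energy $\gamma_1$.

If $\Lambda\geq\Lambda_s$, then $\tilde\gamma=\gamma_1$. If $\Lambda<\Lambda_s$, then $\tilde\gamma$ is not attained and $\tilde\gamma=\sigma<\gamma_1$, so that the third component wets the interface completely.
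\end{thm}

Berx and Indekeu \cite{BI} studied the wetting boundary in this limit by a combination of analytical and numerical methods. The family of solutions at $\Lambda=\Lambda_s$ and its first order equations are known in the theory of kinks \cite{BNRT,SV}. The new point in Theorem \ref{T3} is that there is no other positive solution, which gives complete wetting for every $\Lambda<\Lambda_s$.

\subsection{Method of proof}
Our approach shares some features with the work of Aftalion and Sourdis \cite{AS} on Rabi coupled condensates. They choose coordinates, polar ones in the weakly segregated case, in which the flow splits into a reduced system on a two-dimensional invariant manifold and two normal variables. The connection they look for is not transverse, and they obtain it by using that the Hamiltonian vanishes along it.

We also use polar coordinates, in the plane of $(u,\xi v)$. The analogue of their slow manifold is the surface $\mathcal M$ on which the two first order equations \eqref{red} hold, with $\Lambda$ in place of $\Lambda_w$. On the zero level of the Hamiltonian, one normal variable can be expressed through the other. What remains is a single linear equation, \eqref{normal} below, whose forcing term has the sign of $\Lambda_w-\Lambda$ when $\eta=0$. This sign takes the place of the singular perturbation theory used in \cite{AS}, and it is the reason why no small parameter is needed. For $\eta>0$, the same elimination leads to a cooperative planar system, which gives uniqueness.

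The lower bounds for the energy are obtained by the classical calibration argument of Bogomolny \cite{B}, which is widely used for two-field kinks \cite{BNRT,SV}. The calibration that fits the hard wall has a conical point at the origin.

\subsection{Open questions}
For soft walls, both first order and continuous wetting are predicted in \cite{VSI}. We do not treat this case. Nor do we treat three components without symmetry, or with finite repulsion between $u_1$ and $u_2$. It would also be interesting to know whether every positive solution in a half-space, which vanishes on the wall and tends to $(1,0)$ uniformly away from it, depends only on the distance to the wall.

\subsection{Outline of the paper}
Section \ref{S2} collects elementary facts on solutions and minimizing sequences. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively.

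\section{Equilibria and minimizing sequences}\label{S2}

In the closed positive quadrant, $W$ vanishes at $(1,0)$, and also at $(0,1)$ if $\eta=0$. It has no other zero. We set
\begin{equation}\label{par}
\begin{gathered}
w=\xi v,\qquad b=\xi^{-2},\qquad f=\frac{1-u^2-bw^2}{\sqrt2},\\
\kappa=\frac{\sqrt{\Lambda-1}}{\xi},\qquad \kappa_0=\frac{\sqrt2}{3}(b-1)>0,\qquad \beta=\frac{\eta b^2}{2}.
\end{gathered}
\end{equation}
Note that $\kappa-\kappa_0$ has the sign of $\Lambda-\Lambda_w$. We have
\[
2W=f^2+\kappa^2u^2w^2+\beta w^4,
\]
and \eqref{GP} becomes $(u,w)''=\nabla_{u,w} W$, that is,
\begin{equation}\label{uw}
u''=u\,(-\sqrt2f+\kappa^2w^2),\qquad w''=w\,(-\sqrt2\,bf+\kappa^2u^2+2\beta w^2).
\end{equation}

\begin{lem}\label{L1}
A nonnegative solution of \eqref{BC}--\eqref{GP} is either the dry state or a film. Along a film, $u$ and $w$ extend to odd analytic functions with $u'(0),w'(0)>0$, and
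\begin{equation}\label{basic}
(u')^2+(w')^2=2W,\qquad f>0,\qquad \lim_{x\to\infty}\frac{w'}{w}=-\kappa .
\end{equation}
\end{lem}

\begin{proof}
Since $(u,w)$ converges and $(u,w)''\to0$, we have $(u',w')\to0$. Hence the conserved Hamiltonian $\frac12(u')^2+\frac12(w')^2-W$ equals zero.

Each component solves a linear homogeneous equation. It is therefore either identically zero, or positive on $(0,\infty)$ with positive slope at $0$. If $w\equiv0$, then $u'(0)=1/\sqrt2$ and we obtain the dry state. Oddness follows from uniqueness for the Cauchy problem.

Let $(u,v)$ be a film and $\varrho=u^2+v^2$. If $\varrho\geq1$ somewhere, then $\varrho$ has an interior maximum which is at least $1$. At that point
\[
\tfrac12\varrho''\geq uu''+vv''\geq(u^2+bv^2)(\varrho-1)+(1+b)(\Lambda-1)u^2v^2>0,
\]
which is impossible. So $f>0$.

Finally, $w''=qw$ with $q\to\kappa^2$. For large $x$, the function $w$ is convex and tends to $0$, so $\omega=-w'/w$ is positive. It solves $\omega'=\omega^2-q$. If $|\omega-\kappa|\geq\delta>0$ at a sufficiently large $x$, then $\omega$ later blows up or becomes negative. Hence $\omega\to\kappa$.
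\end{proof}

Replacing $u,v$ by their absolute values does not change $E$, so minimizers solve \eqref{GP}. Truncating $u$ and $v$ at $1$ does not increase $E$, so minimizing sequences may be taken with values in $[0,1]^2$.

\begin{lem}\label{L2}
Every minimizing sequence with values in $[0,1]^2$ has a subsequence which converges locally uniformly to some $(u,v)$. Either $(u,v)$ is a minimizer, or else $\eta=0$, $(u,v)\to(0,1)$ as $x\to\infty$, and $\gamma=\gamma_2+\sigma$.
\end{lem}

\begin{proof}
The derivatives are bounded in $L^2$. Hence a subsequence $(u_n,v_n)$ converges locally uniformly, and $E(u,v)\leq\gamma$ by lower semicontinuity. The limit is uniformly continuous and $W(u,v)$ is integrable, so $(u,v)$ tends to a zero of $W$. If this zero is $(1,0)$, we have a minimizer.

Otherwise $\eta=0$ and the zero is $(0,1)$. Let $\rho_n=(u_n^2+v_n^2)^{1/2}$. As $\xi<1$, the energy density of $(u_n,v_n)$ is at least
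\[
\frac{\xi^2}{2}(\rho_n')^2+\frac14(1-\rho_n^2)^2\geq\frac{\xi}{\sqrt2}\Big(\rho_n-\frac{\rho_n^3}{3}\Big)' .
\]
Given $\delta>0$, choose $T$ such that $(u_n,v_n)(T)$ is within $\delta$ of $(0,1)$ for large $n$. The energy on $[0,T]$ is then at least $\gamma_2-O(\delta)$. The energy on $[T,\infty)$ is at least $\sigma-O(\delta)$, since $(0,1)$ can be joined to $(u_n,v_n)(T)$ at cost $O(\delta)$. Thus $\gamma\geq\gamma_2+\sigma$.

For the reverse inequality, glue $(0,\tanh(x/(\sqrt2\,\xi)))$, which has energy $\gamma_2$, to a distant, almost optimal interface.
\end{proof}

\section{The coexistence regime}\label{S3}
We allow $\eta\geq0$ until Subsection \ref{SP1}, since the same computations are needed in Section \ref{S4}.

\subsection{Polar formulation}
Along a film we write $u=r\cos\phi$ and $w=r\sin\phi$, with $0<\phi<\frac\pi2$. We introduce
\begin{equation}\label{vars}
k=-\frac1r\Big(\log\frac wu\Big)',\qquad p=r'-f,\qquad g=r'+f .
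\end{equation}
Thus $r\phi'=-kuw$. By Lemma \ref{L1}, the function $r$ extends to an odd analytic function and $k$ to an even one, with $r'(0)=f(0)=1/\sqrt2$. The vanishing of the Hamiltonian reads
\begin{equation}\label{H}
pg=(\kappa^2-k^2)\,u^2w^2+\beta w^4 .
\end{equation}

We first derive the equation for $k$. The angular momentum $L=uw'-wu'=-kruw$ satisfies, by \eqref{uw},
\begin{equation}\label{L}
L'=uw\,\big(-3\kappa_0f+\kappa^2(u^2-w^2)+2\beta w^2\big).
\end{equation}
Since $(ruw)'=uw\,\big(3r'-k(u^2-w^2)\big)$, this gives
\begin{equation}\label{K}
rk'=3(\kappa_0f-kr')+(k^2-\kappa^2)(u^2-w^2)-2\beta w^2 .
\end{equation}
Setting $x=0$ in \eqref{K}, and using \eqref{basic} at infinity, we find
\begin{equation}\label{ends}
k(0)=\kappa_0,\qquad k(+\infty)=\kappa .
\end{equation}

Next, we have $r\partial_rf=2f-\sqrt2$ and $\partial_\phi f=-3\kappa_0uw$. Together with the radial equation $r''=r(\phi')^2+\partial_rW$, these yield
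\begin{equation}\label{rad}
\begin{aligned}
rf'&=(2f-\sqrt2)\,r'+3\kappa_0k\,u^2w^2,\\
rr''&=(2f-\sqrt2)\,f+k^2u^2w^2+2(\kappa^2u^2w^2+\beta w^4).
\end{aligned}
\end{equation}
By \eqref{H}, the last bracket equals $k^2u^2w^2+pg$. Subtracting and adding the two lines, we obtain
\begin{align}
rp'&=(2r'+\sqrt2)\,p+3k(k-\kappa_0)\,u^2w^2,\label{P}\\
rg'&=(2r'-\sqrt2)\,g+3k(k+\kappa_0)\,u^2w^2.\label{G}
\end{align}

\subsection{The manifold $\mathcal M$ and the reduced system}
Let $\mathcal M=\{p=0,\ k=\kappa\}$. When $\kappa=\kappa_0$, its equations are \eqref{red}. They form a gradient system: the function
\[
S=\frac{r}{\sqrt2}\Big(1-\frac{u^2+bw^2}{3}\Big)
\]
satisfies $\partial_rS=f$ and $r^{-1}\partial_\phi S=-\kappa_0uw$, so \eqref{red} is the same as $(u,w)'=\nabla S$. Moreover, away from the origin,
\begin{equation}\label{cal}
2W=|\nabla S|^2+(\kappa^2-\kappa_0^2)\,u^2w^2+\beta w^4 .
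\end{equation}

Suppose that $\kappa\geq\kappa_0$, and consider any $H^1_{loc}$ path $(u,w)$. By \eqref{cal}, its energy density is at least $(S(u,w))'$ almost everywhere. The origin causes no difficulty, since $(S(u,w))'=0$ almost everywhere on the set where $(u,w)=0$. The values of $S$ at $(u,v)=(0,0)$, $(1,0)$ and $(0,1)$ are $0$, $\gamma_1$ and $\gamma_2$. Consequently,
\begin{equation}\label{low}
\gamma=\gamma_1\quad\text{and}\quad\sigma\geq\gamma_1-\gamma_2\qquad\text{whenever }\Lambda\geq\Lambda_w .
\end{equation}

\subsection{The connections on $\mathcal M$}

\begin{pro}\label{P1}
Let $\Lambda=\Lambda_w$ and $\eta=0$. For every $\phi_0\in(0,\frac\pi2)$, the solution of \eqref{red} with $r(0)=0$ and $\phi(0)=\phi_0$ is a film of energy $\gamma_1$. Its thickness is an increasing bijection from $(0,\frac\pi2)$ onto $(0,\infty)$.
\end{pro}

\begin{proof}
System \eqref{red} is regular in the variables $(r,\phi)$, and $\phi$ stays in $(0,\frac\pi2)$. At a first zero of $f$, the first line of \eqref{rad} would give $rf'=3\kappa_0^2u^2w^2>0$, which is impossible. Hence $f>0$, the function $r$ increases and stays below $1$, and the solution is global.

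The variable $\tau=-\log\tan\phi$ satisfies $\tau'=\kappa_0r$, so $\phi\to0$. Then $r'=f$ forces $r\to1$. By \eqref{cal},
\[
(u,w)''=D^2S\,\nabla S=\nabla W,
\]
and the energy density equals $(S(u,w))'$. We therefore have a film of energy $\gamma_1$.

Let $\nu=\sqrt2/\kappa_0$ and $\tau_0=-\log\tan\phi_0$. As a function of $\tau$, the radius solves the linear problem
\begin{equation}\label{lin}
\frac{d(r^2)}{d\tau}=\nu-(\nu+3\sin^2\phi)\,r^2,\qquad r(\tau_0)=0,\qquad\sin^2\phi=\frac{1}{1+e^{2\tau}} .
\end{equation}
The thickness is
\[
\frac{b}{\kappa_0}\int_{\tau_0}^\infty r\sin^2\phi\,d\tau .
\]
By \eqref{lin} and $r<1$, it is continuous and strictly decreasing in $\tau_0$, and it tends to $0$ as $\tau_0\to+\infty$. Also by \eqref{lin}, $r$ has a positive lower bound on $\{\tau\geq\tau_0+1\}$ which does not depend on $\tau_0$. So the thickness tends to infinity as $\tau_0\to-\infty$.
\end{proof}

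\begin{rem}
The choice $\tau_0=-\infty$ in \eqref{lin} gives the interface at $\Lambda=\Lambda_w$ by quadratures. For $\xi=\frac12$, where $\Lambda_w=\frac32$, one finds $u^2+v=1$. This is the explicit solution of \cite{ILT}.
\end{rem}

We can use these films as competitors for other values of $\Lambda$ and $\eta$. Their energy is then
\begin{equation}\label{test}
\gamma_1-\frac{\Lambda_w-\Lambda}{2}\int_0^\infty u^2v^2+\frac\eta4\int_0^\infty v^4 .
\end{equation}
Since $\phi$ decreases, we have $\xi v\leq u\tan\phi_0$. Taking $\phi_0$ small, we conclude that
\begin{equation}\label{unst}
\gamma<\gamma_1\qquad\text{whenever }\Lambda<\Lambda_w,\ \eta\geq0 .
\end{equation}

\subsection{The dynamics normal to $\mathcal M$}
In order to solve \eqref{H} for $p$, we need to know that $g$ does not vanish.

\begin{lem}\label{L3}
Along any film, $g>0$ on $[0,\infty)$. Moreover, if $k(x_1)=0$ and $k\leq0$ on $[x_1,x_2]$, then $p>0$ on $[x_1,x_2]$.
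\end{lem}

\begin{proof}
We first prove the second assertion, assuming that $g(x_1)>0$. By \eqref{H}, $p(x_1)>0$. Suppose that $p$ has a first zero in $(x_1,x_2]$. There \eqref{H} gives $k\neq0$, hence $k<0$. Then \eqref{P} gives $p'>0$, which is absurd.

Now $g(0)=\sqrt2$. Suppose that $g$ has a first zero $x_2$. Then $k(x_2)\neq0$ by \eqref{H}. Since $g'(x_2)\leq0$, equation \eqref{G} shows that $k(x_2)<0$. As $k(0)>0$, there is a last zero $x_1$ of $k$ before $x_2$, and $g(x_1)>0$. The first step gives $p(x_2)>0$. But $p(x_2)=-2f(x_2)<0$. Hence $g>0$ everywhere, and both assertions follow.
\end{proof}

\begin{pro}\label{P2}
If a film exists, then one of the following holds:
\begin{itemize}
\item $\eta=0$, $\Lambda=\Lambda_w$, and the film solves \eqref{red};
\item $\eta>0$ and $\Lambda<\Lambda_w$.
\end{itemize}
\end{pro}

\begin{proof}
Let $M=r^3(k-\kappa)$. From \eqref{K},
\[
M'=r^2\Big[3(\kappa_0-\kappa)f-3\kappa p+(k^2-\kappa^2)(u^2-w^2)-2\beta w^2\Big].
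\]
By Lemma \ref{L3}, we may eliminate $p$ by means of \eqref{H}. This gives
\begin{equation}\label{normal}
M'=cM+r^2\Big[3(\kappa_0-\kappa)f-\beta w^2\Big(2+\frac{3\kappa w^2}{g}\Big)\Big],
\end{equation}
where
\[
c=\frac{k+\kappa}{r}\Big(u^2-w^2+\frac{3\kappa u^2w^2}{g}\Big).
\]
The function $c$ is continuous on $[0,\infty)$ and positive for large $x$. So $\mu=\exp(-\int_0^xc)$ is positive and bounded. In view of \eqref{ends}, the product $\mu M$ vanishes at $0$ and tends to $0$ at infinity. Its derivative has the sign of the bracket in \eqref{normal}.

If $\beta=0$ and $\kappa<\kappa_0$, the bracket is positive, which is a contradiction.

If $\kappa\geq\kappa_0$, the bracket is nonpositive, so it must vanish identically. This means that $\kappa=\kappa_0$ and $\beta=0$. In that case $M\equiv0$, that is, $k\equiv\kappa_0$. Then $p\equiv0$ by \eqref{H}, and we obtain \eqref{red}.
\end{proof}

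\subsection{Proof of Theorem \ref{T1}}\label{SP1}
The statements about films are contained in Propositions \ref{P1} and \ref{P2}. By Lemma \ref{L1}, every minimizer is the dry state or a film.

Let $\Lambda<\Lambda_w$. There is no film, and the dry state is not a minimizer by \eqref{unst}. So $\gamma$ is not attained, and Lemma \ref{L2} gives $\gamma=\gamma_2+\sigma$. Taking $\phi_0=\frac\pi4$ in \eqref{test} completes the proof of (iii).

In particular, $\sigma(\Lambda,\xi)<\gamma_1-\gamma_2$ for $\Lambda<\Lambda_w$. Comparing the energy densities, we also have
\[
\sigma(\Lambda_w,\xi)\leq\frac{\Lambda_w-1}{\Lambda-1}\,\sigma(\Lambda,\xi)\qquad\text{for }\Lambda<\Lambda_w .
\]
Letting $\Lambda\to\Lambda_w^-$ gives $\sigma(\Lambda_w,\xi)\leq\gamma_1-\gamma_2$. Together with \eqref{low} and Proposition \ref{P1}, this proves (ii).

Finally, let $\Lambda>\Lambda_w$. By \eqref{low}, the dry state is a minimizer. It is the only one, since there is no film. The right side of \eqref{Lw} decreases from $+\infty$ to $1$ as $\xi$ runs over $(0,1)$, so it takes the value $\Lambda$ at some $\xi'<\xi$. As the energy increases with $\xi$, part (ii) yields
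\[
\sigma(\Lambda,\xi)\geq\sigma(\Lambda,\xi')=\frac{\sqrt2}{3}(1-\xi')>\gamma_1-\gamma_2 .
\]
This proves (i). \qed

\section{The off-coexistence regime}\label{S4}
In the next two subsections we assume that $\beta>0$ and $\kappa<\kappa_0$. By Proposition \ref{P2}, this is the only remaining case in which films can exist.

\subsection{The position of a film relative to $\mathcal M$}

\begin{pro}\label{P3}
Along any film, $0<k<\kappa_0$ and $p>0$ on $(0,\infty)$.
\end{pro}

\begin{proof}
\emph{Step 1: $k>0$.} Equation \eqref{L} can be written as $L'=r^2uw\,N$, where
\[
N=-\frac{3\kappa_0}{\sqrt2\,r^2}+\frac{3\kappa_0}{\sqrt2}+\kappa^2+\Big(\frac92\kappa_0^2-2\kappa^2+2\beta\Big)\sin^2\phi .
\]
Since $\kappa<\kappa_0$, the function $N$ is increasing in both $r$ and $\phi$.

Suppose that $k$ has a first zero $x_1$. Then $L<0$ on $(0,x_1)$ and $L(x_1)=0$, so $N(x_1)\geq0$. At $x_1$ we have $\phi'=0$ and, by \eqref{H} and Lemma \ref{L3}, $r'>f>0$. Hence $N'(x_1)>0$, and $L>0$ on a maximal interval $(x_1,x_2)$.

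On this interval $k<0$. Thus $\phi'>0$ and, by Lemma \ref{L3}, $r'>0$. It follows that $N>0$, so $L$ increases. Therefore $x_2=\infty$ and $L$ does not tend to $0$, which is a contradiction.

\emph{Step 2: $p>0$.} Let $\Theta=\kappa^2-\kappa_0^2+\beta\tan^2\phi$. By Step 1, $\Theta$ is strictly decreasing. Identity \eqref{H} gives
\[
(k^2-\kappa_0^2)\,u^2w^2=\Theta u^2w^2-pg .
\]
Inserting this into \eqref{P}, we find
\[
p'=c_1p+\frac{3k\,u^2w^2}{r(k+\kappa_0)}\,\Theta,\qquad c_1=\frac1r\Big(2r'+\sqrt2-\frac{3kg}{k+\kappa_0}\Big).
\]
As $x\to0$, we have $c_1=1/x+O(x)$, and $p=O(x^4)$ by \eqref{H}. As $x\to\infty$, we have $c_1\to\sqrt2$ and $p\to0$. Hence $p\exp(-\int_1^xc_1)$ tends to $0$ at both ends. Its derivative has the sign of $\Theta$. So it first increases and then decreases, and in particular it is positive.

\emph{Step 3: $k<\kappa_0$.} By Step 2 and \eqref{H}, $(k^2-\kappa^2)u^2<\beta w^2$. At any $x>0$ where $k\geq\kappa_0$, equation \eqref{K} therefore gives
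\[
rk'=3(\kappa_0-k)f-3kp+(k^2-\kappa^2)(u^2-w^2)-2\beta w^2<0 .
\]
Since $k(0)=\kappa_0$, the claim follows.
\end{proof}

\subsection{Uniqueness of the film}

\begin{pro}\label{P4}
There is at most one film.
\end{pro}

\begin{proof}
By Proposition \ref{P3}, the variable $\tau=-\log\tan\phi$ satisfies $\tau'=kr>0$. We use it as the independent variable. It runs over $(\tau_0,\infty)$, where $\tau_0$ corresponds to $x=0$. Set
\[
Z=r^{-2},\qquad F=\frac{Z-\cos^2\phi-b\sin^2\phi}{\sqrt2},\qquad
\Gamma=(\kappa^2-k^2)\sin^2\phi\cos^2\phi+\beta\sin^4\phi .
\]
Along a film, $F=f/r^2>0$ and $\Gamma=pg/r^4>0$, and $r'=r^2\sqrt{F^2+\Gamma}$. Using \eqref{K}, we obtain the planar system
\begin{align*}
\frac{dZ}{d\tau}&=A(Z,k,\tau):=-\frac{2Z}{k}\sqrt{F^2+\Gamma},\\
\frac{dk}{d\tau}&=B(Z,k,\tau):=\frac{3\kappa_0F}{k}-3\sqrt{F^2+\Gamma}+\Big(k-\frac{\kappa^2}{k}\Big)\cos2\phi-\frac{2\beta\sin^2\phi}{k}.
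\end{align*}
In the region $\{F>0,\ \Gamma>0,\ 0<k<\kappa_0\}$ this system is cooperative. Indeed, $\Gamma$ decreases in $k$, so that $\partial_kA>0$, and
\[
\sqrt2\,\partial_ZB=\frac{3\kappa_0}{k}-\frac{3F}{\sqrt{F^2+\Gamma}}>0 .
\]

Suppose that there are two different films, labelled $1$ and $2$. Both have $r'(0)=1/\sqrt2$, so their initial angles differ. Say that $\tau_{0,1}>\tau_{0,2}$. As $\tau\to\tau_{0,1}^+$, we have $Z_1\to\infty$ and $k_1\to\kappa_0$. By Proposition \ref{P3}, the inequalities
\begin{equation}\label{ord}
Z_1>Z_2,\qquad k_1>k_2
\end{equation}
thus hold for $\tau$ slightly larger than $\tau_{0,1}$.

They cannot first fail together, by uniqueness for the planar system. Nor can one of them fail first alone, since cooperativity makes the derivative of the vanishing difference positive at that point. Hence \eqref{ord} holds on $(\tau_{0,1},\infty)$.

As $\tau\to\infty$, we have $\phi\to0$, $F_2\to0$ and $k_1,k_2\to\kappa$. The term $-3\sqrt{F^2+\Gamma}$ increases with $k$. The $k$-derivative of the remaining terms of $B(Z_2,k,\tau)$ tends to $2$, uniformly for $k\in[k_2,k_1]$. So, for large $\tau$,
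\[
\frac{d}{d\tau}(k_1-k_2)\geq B(Z_2,k_1,\tau)-B(Z_2,k_2,\tau)\geq k_1-k_2>0 .
\]
This contradicts $k_1-k_2\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Since $\eta>0$, Lemma \ref{L2} provides a minimizer. If $\Lambda\geq\Lambda_w$, there is no film by Proposition \ref{P2}, so the minimizer is the dry state. If $\Lambda<\Lambda_w$, the minimizer is a film by \eqref{unst}, and it is the only film by Proposition \ref{P4}.

Let $(\Lambda_n,\eta_n)\to(\Lambda,\eta)\in(1,\infty)\times(0,\infty)$. The ratio of the corresponding energies tends to $1$, uniformly over all competitors. Hence the minimizers $(u_n,v_n)$ form a minimizing sequence for the limiting parameters. By Lemma \ref{L2} and uniqueness, they converge locally uniformly to the minimizer $(u,v)$.

The energies converge, and they are lower semicontinuous on each interval $[0,T]$. So the energy of $(u_n,v_n)$ on $[T,\infty)$ is small when $T$ and then $n$ are large. On $[0,1]^2$, the potential $W$ is bounded below by a positive multiple of $v^2$. Therefore $\int v_n^2\to\int v^2$.

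Finally, fix $\Lambda<\Lambda_w$ and let $\eta_n\to0^+$. The energy increases with $\eta$, and it is continuous in $\eta$ on each competitor of finite energy. Hence the minimizers form a minimizing sequence for $\eta=0$. By Theorem \ref{T1}(iii) and Lemma \ref{L2}, every locally uniform limit of a subsequence tends to $(0,1)$ at infinity. Fatou's lemma gives $\int v_n^2\to\infty$. \qed

\section{The three-component problem}\label{S5}
Here $\eta=0$ and $\xi>0$. We keep the notation \eqref{par}, except that now
\[
\kappa_0=\sqrt2\,b,
\]
so that $\kappa-\kappa_0$ has the sign of $\Lambda-\Lambda_s$. The coordinate $u$ takes over the role of $r$.

\subsection{The reduced system}
The function
\[
\tilde S=\frac{u}{\sqrt2}\Big(1-\frac{u^2}{3}-bw^2\Big)
\]
is the superpotential of \cite{BNRT,SV}. It vanishes on $\{u=0\}$, equals $\gamma_1$ at $(1,0)$, and satisfies \eqref{cal} in place of $S$. As before, it follows that $\tilde\gamma=\gamma_1$ for $\Lambda\geq\Lambda_s$. Its gradient system is
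\begin{equation}\label{red3}
u'=f,\qquad w'=-\kappa_0uw .
\end{equation}

Start \eqref{red3} from $u(0)=0$ and $v(0)\in(0,1)$. At a first zero of $f$ we would have $f'=\kappa_0^2uw^2>0$, so $f$ stays positive. Thus $u$ increases, $w\to0$ and $u\to1$. For $\Lambda=\Lambda_s$ we obtain a positive solution of \eqref{GP}, \eqref{BN} with energy $\gamma_1$. Using it as a competitor, as in \eqref{test}, gives $\tilde\gamma<\gamma_1$ for $\Lambda<\Lambda_s$.

\subsection{Proof of Theorem \ref{T3}}
Consider a positive solution of \eqref{GP}, \eqref{BN}. Now $u$ is odd with $u'(0)>0$, and $w$ is even with $w(0)>0$. The proof of \eqref{basic} carries over. The only new case is a maximum $\varrho(0)\geq1$, which is excluded by $\varrho'(0)=0$ and $\varrho''(0)\geq2u'(0)^2>0$. Set
\[
k=-\frac{w'}{uw},\qquad p=u'-f,\qquad g=u'+f .
\]
The vanishing of the Hamiltonian is again \eqref{H}, with $\beta=0$. In particular, $u'(0)=f(0)>0$. From \eqref{uw} we compute
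\begin{gather*}
uk'=\kappa_0f-ku'+(k^2-\kappa^2)u^2,\\
p'=\sqrt2\,up+(\kappa^2-\kappa_0k)\,uw^2,\qquad g'=-\sqrt2\,ug+(\kappa^2+\kappa_0k)\,uw^2 .
\end{gather*}
Hence \eqref{ends} holds. At a zero of $p$ or of $g$ in $(0,\infty)$, identity \eqref{H} gives $k^2=\kappa^2$. At such a point, respectively,
\[
p'=k(k-\kappa_0)\,uw^2\qquad\text{or}\qquad g'=k(k+\kappa_0)\,uw^2 .
\]
These are the only properties of \eqref{P} and \eqref{G} used in Lemma \ref{L3}, so $g>0$. Eliminating $p$, we find that $M=u(k-\kappa)$ satisfies
\[
M'=(k+\kappa)\,u\Big(1+\frac{\kappa w^2}{g}\Big)M+(\kappa_0-\kappa)f .
\]
The coefficient of $M$ is continuous on $[0,\infty)$ and positive for large $x$, and $M$ vanishes at both ends. As in Proposition \ref{P2}, we conclude that $\kappa=\kappa_0$ and $M\equiv0$. So the solution satisfies \eqref{red3}, and $v(0)<1$ because $f(0)>0$. This completes the classification.

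Now let $\Lambda<\Lambda_s$. A minimizer for $\tilde\gamma$ would satisfy the natural boundary condition $v'(0)=0$, and so would be the dry state or a positive solution. The first is excluded by $\tilde\gamma<\gamma_1$, and the second by the classification. Hence $\tilde\gamma$ is not attained.

The proof of Lemma \ref{L2} applies with $\gamma_2$ replaced by $0$, since the constant $(0,1)$ satisfies $u(0)=0$ and has zero energy. It gives $\tilde\gamma=\sigma$. \qed

\begin{thebibliography}{99}

\bibitem{AS1} A. Aftalion and C. Sourdis, \emph{Interface layer of a two-component Bose-Einstein condensate}, Commun. Contemp. Math. 19 (2017), 1650052.

\bibitem{AS} A. Aftalion and C. Sourdis, \emph{Phase transition in a Rabi coupled two-component Bose-Einstein condensate}, arXiv preprint (2018).

\bibitem{ABCP} S. Alama, L. Bronsard, A. Contreras and D. E. Pelinovsky, \emph{Domain walls in the coupled Gross-Pitaevskii equations}, Arch. Ration. Mech. Anal. 215 (2015), 579--610.

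\bibitem{BNRT} D. Bazeia, J. R. S. Nascimento, R. F. Ribeiro and D. Toledo, \emph{Soliton stability in systems of two real scalar fields}, J. Phys. A 30 (1997), 8157--8166.

\bibitem{BI} J. Berx and J. O. Indekeu, \emph{Nucleation and wetting transitions in three-component Bose-Einstein condensates in Gross-Pitaevskii theory: exact results}, arXiv:2511.21220.

\bibitem{B} E. B. Bogomolny, \emph{The stability of classical solutions}, Sov. J. Nucl. Phys. 24 (1976), 449--454.

\bibitem{FSS} A. Farina, B. Sciunzi and N. Soave, \emph{Monotonicity and rigidity of solutions to some elliptic systems with uniform limits}, Commun. Contemp. Math. 22 (2020), 1950044.

\bibitem{GM} M. Goldman and B. Merlet, \emph{Phase segregation for binary mixtures of Bose-Einstein condensates}, SIAM J. Math. Anal. 49 (2017), 1947--1981.

\bibitem{ILT} J. O. Indekeu, C.-Y. Lin, N. Van Thu, B. Van Schaeybroeck and T. H. Phat, \emph{Static interfacial properties of Bose-Einstein-condensate mixtures}, Phys. Rev. A 91 (2015), 033615.

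\bibitem{IVS} J. O. Indekeu and B. Van Schaeybroeck, \emph{Extraordinary wetting phase diagram for mixtures of Bose-Einstein condensates}, Phys. Rev. Lett. 93 (2004), 210402.

\bibitem{ITB} J. O. Indekeu, N. Van Thu and J. Berx, \emph{Three-component Bose-Einstein condensates and wetting without walls}, Phys. Rev. A 111 (2025), 043320.

\bibitem{SV} M. A. Shifman and M. B. Voloshin, \emph{Degenerate domain wall solutions in supersymmetric theories}, Phys. Rev. D 57 (1998), 2590--2598.

\bibitem{S} C. Sourdis, \emph{On the weak separation limit of a two-component Bose-Einstein condensate}, Electron. J. Differential Equations (2018).

\bibitem{VSI} B. Van Schaeybroeck and J. O. Indekeu, \emph{Critical wetting, first-order wetting, and prewetting phase transitions in binary mixtures of Bose-Einstein condensates}, Phys. Rev. A 91 (2015), 013626.

\bibitem{VSNI} B. Van Schaeybroeck, P. Navez and J. O. Indekeu, \emph{Interface potential and line tension for Bose-Einstein condensate mixtures near a hard wall}, Phys. Rev. A 105 (2022), 053309.

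\bibitem{VT} N. Van Thu, \emph{Influence of intraspecies interactions on the nucleation and wetting phase diagram in dilute ternary Bose-Einstein condensates}, arXiv:2601.13968.

\end{thebibliography}
\end{document}
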